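# Banach's theorem without compactness or continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirst and Mummert proved that the uniform version of Banach's refinement of the Schröder–Bernstein theorem, for continuous injections of compact metric spaces, is equivalent to $(\exists^2)$. We remove both hypotheses. We obtain exact equivalents for σ-compact spaces, for all Polish spaces, and for arbitrary injections between sets of reals. In each case the uniform Schröder–Bernstein theorem has the same strength. Without uniformity, Banach's theorem is strictly stronger than Schröder–Bernstein. It is conservative over $\mathsf{ATR}_0$, but together with the Suslin functional it proves exactly the $\Pi^1_4$ theorems of full second-order arithmetic, without proving $\Pi^1_3$-comprehension.

## 1. Background and results

Given injections $f\colon X\to Y$ and $g\colon Y\to X$, a *Banach bijection* is a bijection $h\colon X\to Y$ such that, for every $x$, either $h(x)=f(x)$ or $g(h(x))=x$. Banach [B] proved that one always exists.

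We work over Kohlenbach's system $\mathsf{RCA}_0^\omega$ [K]. The axioms $(\exists^2)$, $(S^2)$ and $(\exists^3)$ assert the existence of functionals deciding, respectively, number quantifiers, ill-foundedness of trees, and function quantifiers. We write $\mathsf Z_2$ for full second-order arithmetic.

### Previous results

- Hirst and Mummert [HM, Theorem 6.8 and §7] proved that $(\exists^2)$ is equivalent to the existence, for each compact metric space, of a functional producing Banach bijections from pairs of continuous self-injections. They point out the difficulty of obtaining reversals from Schröder–Bernstein itself.
- Normann and Sanders [NS1, NS2] studied Schröder–Bernstein for countable sets, and the principle $\mathsf{cocode}_0$ that a set of reals injecting into $\mathbb N$ can be enumerated. Together with $(S^2)$, this principle proves $\Pi^1_2\text{-}\mathsf{CA}_0$. Assuming $V=L$, they also compute $\exists^3$ from a related type-three functional and the Suslin functional.
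- The system $\mathsf{RCA}_0^\omega+(\exists^2)+\mathsf{cocode}_0$ is conservative over $\mathsf{ATR}_0$; see Sanders [Sa]. Sanders and Taranovsky [ST] prove the same for a numerical choice principle implying $\mathsf{cocode}_0$, and again obtain $\Pi^1_2\text{-}\mathsf{CA}_0$ on adding $(S^2)$.

### Definitions

A *real* is an element of Baire space $\mathcal N$, and $\mathcal C$ is Cantor space. We write $\bar n$ for the constant real, $x\oplus y$ for the join, and $(x)_n$ for the $n$th column of $x$. Juxtaposition denotes concatenation.

A *set of reals* is given by a functional $F$ of type $1\to1$ as $\{x:F(x)=\bar0\}$. Under $(\exists^2)$ this amounts to having a characteristic functional. We call predicates with a characteristic functional *decidable*. Bijections are not assumed to come with inverses.

Polish spaces are coded as in [S, II.5]. Maps between them are functionals respecting equality of points. A *σ-compact* space comes with a double sequence of points whose rows are totally bounded and have closures covering the space.

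For a class of instances $(X,Y,f,g)$, the *uniform Banach theorem* says that one functional sends every instance to a Banach bijection. The *uniform Schröder–Bernstein theorem* asks only for a bijection $X\to Y$. We write $\mathsf B$ and $\mathsf{SB}$ for the ordinary, non-uniform theorems about arbitrary injections between sets of reals.

We use three further principles.

- $(\mathsf{UP})$: there is a functional $U$ such that, whenever a tree $T\subseteq\mathbb N^{<\mathbb N}$ has exactly one path, $U(T)$ is that path.
- $(\iota)$: there is a functional $\iota$ such that $\iota(A)=y$ whenever the set $A$ equals $\{y\}$. This is a total extension of the partial functional $\Omega_1$ of [NS3].
- $\mathsf{UC}$: if $R$ is a set of pairs and each $x$ has at most one $y$ with $R(x,y)$, then there is a functional $\Phi$ such that $R(x,y)$ implies $\Phi(x)=y$.

### New results

**Theorem A.** *Over $\mathsf{RCA}_0^\omega$, in each row below, the uniform Banach theorem and the uniform Schröder–Bernstein theorem are both equivalent to the stated principle.*

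| | Instances | Principle |
|---|---|---|
| 1 | continuous injections between σ-compact Polish spaces | $(\exists^2)$ |
| 2 | continuous injections between Polish spaces | $(\mathsf{UP})$ |
| 3 | arbitrary injections between sets of reals | $(\iota)$ |

*Moreover:*

*(a) $(\mathsf{UP})$ is equivalent to the uniform Banach theorem for 1-Lipschitz self-injections of $\mathcal N$. It is also equivalent to that theorem for Baire class 1 self-injections of $\mathcal C$, each given with a sequence of continuous maps converging to it pointwise.*

*(b) $(\iota)$ is equivalent to the uniform Banach theorem for arbitrary self-injections of $\mathcal C$.*

*(c) $\mathsf{UC}$ is equivalent to $\mathsf B$, and to the restriction of $\mathsf B$ to $X=Y=\mathcal C$.*

**Theorem B.** *The second-order consequences of each of $\mathsf{RCA}_0^\omega+(\mathsf{UP})$ and $\mathsf{RCA}_0^\omega+\mathsf B+\mathsf{QF\text{-}AC}^{0,1}$ are exactly those of $\mathsf{ATR}_0$.*

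**Theorem C.** *Each of $\mathsf{RCA}_0^\omega+(S^2)+\mathsf B$ and $\mathsf{RCA}_0^\omega+(S^2)+(\iota)$ proves exactly the same $\Pi^1_4$ sentences as $\mathsf Z_2$. Neither proves $\Pi^1_3\text{-}\mathsf{CA}_0$, so neither proves $(\exists^3)$.*

**Theorem D.** *Over $\mathsf{RCA}_0^\omega$, $(S^2)+\mathsf{SB}$ does not imply $\mathsf B$, and $\mathsf B$ does not imply $(\mathsf{UP})$.*

Theorem C reaches the consistency strength of $\mathsf Z_2$ from third-order axioms, with no constructibility hypothesis. The conservation proofs in [Sa, ST] use a model in which every type-two object is arithmetically definable. That model fails $\mathsf{UC}$, so Theorem B needs different models.

Clearly $(\exists^3)$ implies $(S^2)$ and $(\iota)$, and $(\iota)$ implies $(\mathsf{UP})$ and $\mathsf{UC}$. Taking leftmost paths shows that $(S^2)$ implies $(\mathsf{UP})$. Theorems A–D therefore show that $\mathsf B$ and $(\mathsf{UP})$ are incomparable, and that all the implications
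$$(\exists^3)\Rightarrow(\iota)\Rightarrow(\mathsf{UP})\Rightarrow(\exists^2)$$
are strict. We do not determine the second-order consequences of $(\iota)$ without $(S^2)$.

## 2. Proof of Theorem A

The axiom $(\exists^2)$ provides the search operator $\mu$ [K]. Under it, decidable predicates are closed under number quantifiers and satisfy induction and comprehension over $\mathbb N$.

Each of $(\mathsf{UP})$ and $\mathsf{UC}$ implies $(\exists^2)$. Indeed, for a real $\varphi$ consider the tree
$$\{0^k:\varphi\text{ has no zero below }k\}\cup\{\langle n+1\rangle0^k:n\text{ is the least zero of }\varphi\}.$$
It is primitive recursive in $\varphi$ and has exactly one path. This path begins with $0$ exactly when $\varphi$ has no zero.

### Constructing the bijections

We use Kőnig's back-and-forth argument. The base theory has no recursor for iterating maps on reals, so we find each finite backward orbit in one step.

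An *$n$-chain from $x\in X$* is a tuple $(z_0,\dots,z_n)$, alternately in $X$ and $Y$, with $z_0=x$ and $u_i(z_{i+1})=z_i$. Here $u_i=g$ for even $i$ and $u_i=f$ for odd $i$. We code the tuple by the real with these columns, followed by zero columns. Under $(\exists^2)$, injectivity and induction show that there is at most one $n$-chain from $x$.

**Lemma 1.** *Assume $(\exists^2)$. Suppose that $K(x,n)$ is the $n$-chain from $x$ whenever one exists. Then a Banach bijection and its inverse can be defined uniformly from $K$ and the instance.*

*Proof.* By testing $K(x,n)$ we can decide whether $x$ has an $n$-chain. Let $P$ consist of those $x$ which, for some odd $n$, have an $n$-chain but no $(n+1)$-chain. Put $h(x)=g^{-1}(x)$ for $x\in P$, reading this value from $K(x,1)$. Put $h(x)=f(x)$ otherwise.

The point $g(f(x))$ has an $(n+2)$-chain exactly when $x$ has an $n$-chain. Hence
$$x\in P\iff g(f(x))\in P.$$
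If $x\notin P$, $x'\in P$ and $h(x)=h(x')$, then $x'=g(f(x))$, a contradiction. So $h$ is injective.

Let $y\in Y$. If $g(y)\in P$, then $h(g(y))=y$. Otherwise $g(y)$, which has a 1-chain, has a 2-chain $(g(y),y,x)$. Then $x\notin P$ and $h(x)=y$. This proves surjectivity and defines the inverse. ∎

**Arbitrary injections.** Being an $n$-chain from $x$ is a decidable condition with at most one solution. Thus $\mathsf{UC}$ supplies $K$, and $(\iota)$ supplies it uniformly in the instance.

**Polish spaces.** Let $(q_i)$ be the dense sequence of a space. Using $\mu$, let $\nu(x)(k)$ be the least $i$ with $d(q_i,x)<2^{-k-1}$. This gives every point a canonical name, and the set of canonical names is arithmetical in the code of the space. We may therefore regard Polish spaces as sets of reals.

For continuous $f$,
$$f(x)=y\iff \lim_k f(q_{\nu(x)(k)})=y.$$
So “$s$ is an $n$-chain from $x$” is a fixed arithmetical formula $\theta(s,a)$. The real $a$ codes $x$, $n$, the spaces, and the values of $f$ and $g$ on the dense sequences. The same holds for Baire class 1 maps given by approximating sequences, using one more limit.

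Adjoining least Skolem functions turns the solutions of an arithmetical formula bijectively into the paths of a tree $T_a$, uniformly in $a$ [S, Lemma V.5.4]. Under $(\mathsf{UP})$ we read $K(x,n)$ from $U(T_a)$.

**σ-compact spaces.** Assume only $(\exists^2)$. By merging rows, we may suppose that the compact pieces of each space increase.

Fix $x$ and $n\ge1$. On the product $Z=Y\times X\times\cdots$ of $n$ factors define
$$\rho(z_1,\dots,z_n)=\max_{i<n}d(u_i(z_{i+1}),z_i),\qquad z_0=x.$$
This function is sequentially continuous, and its only possible zero is the chain. Let $Z_m$ be the product of the $m$th compact pieces, with dense sequence $(t_{m,j})_j$.

Suppose the chain exists. Membership in a compact piece is arithmetical, so by arithmetical bounding the chain lies in some $Z_m$. Using $\mu$, find the least $m$ with $\inf_j\rho(t_{m,j})=0$. For each $r$, find the least $j_r$ with $\rho(t_{m,j_r})<2^{-r}$.

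Compact metric spaces are sequentially compact in $\mathsf{ACA}_0$ [S, III.2.7]. So every subsequence of $(t_{m,j_r})_r$ has a convergent subsequence, whose limit is a zero of $\rho$. The whole sequence therefore converges to the chain, and $\mu$ computes its limit. This defines $K$.

By Lemma 1, each principle in Theorem A implies the corresponding Banach theorems, and hence the corresponding Schröder–Bernstein theorem.

### Reversals from Schröder–Bernstein

**Row 1.** Take $X=\mathcal C$ and $Y=\mathcal C\cup\{\bar2\}$. Let $f$ be the inclusion, and put $g(\bar2)=\bar0$ and $g(y)=1y$ for $y\in\mathcal C$.

Given a bijection $h$, fix $x_0$ with $h(x_0)=\bar2$. For $\varphi\in\mathcal C$, the real $h(x_0+\varphi\bmod2)$ begins with $2$ exactly when $\varphi=\bar0$. This yields $(\exists^2)$. The instance belongs to all three rows, so we may now use $\mu$ in the other two.

**Row 2.** Let $C=\{\bar0\}\cup\{0^k\bar1:k\in\mathbb N\}$ and $X=\mathbb N\times C$. The points of this Polish space can be listed in a sequence.

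Let $T$ have exactly one path $p$. Write $\sigma^+$ for the result of adding $1$ to each entry of $\sigma$. The closure of $\{\sigma^+\bar0:\sigma\in T\}$ in $\mathcal N$ is
$$Z_T=\{\sigma^+\bar0:\sigma\in T\}\cup\{p^+\}.$$
Put $Y=X\sqcup Z_T$ and let $f$ be the inclusion. With $\#$ an injective numbering of finite sequences, define
$$g(n,c)=(n+1,c),\qquad g(\sigma^+\bar0)=(0,0^{\#\sigma}\bar1),$$
and let $g(z)=(0,\bar0)$ if $z\in Z_T$ has no zero entry.

The map $g$ is injective. It is continuous because the points $\sigma^+\bar0$ are isolated and $\#\sigma\to\infty$ as they approach $p^+$. The instance is uniform in $T$. A bijection $X\to Y$ lists the points of $Y$, and $\mu$ finds $p^+$ in the list. This gives $(\mathsf{UP})$.

**Row 3.** Given a singleton $A$, take $X=\{0\bar n:n\in\mathbb N\}$ and $Y=X\cup\{1y:y\in A\}$. Let $f$ be the inclusion, and put $g(0\bar n)=0\,\overline{n+1}$ and $g(1y)=\bar0$. A bijection $X\to Y$ lists $Y$, and we search for the term beginning with $1$. This gives $(\iota)$.

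### Reversals for (a), (b) and (c)

Throughout, $f(x)=0x$. Every Banach bijection $h$ for $f$ and $g$ then satisfies
$$h(g(p))=p\quad\text{whenever }p(0)=1.\tag{1}$$
Indeed, $p=h(x)$ for some $x$. Since $p\ne f(x)$, we have $g(p)=x$.

**Lipschitz maps on $\mathcal N$.** Let $T$ have exactly one path $p$. By prefixing $1$ to its nodes, we may assume $p(0)=1$. Define
$$g(x)=\begin{cases}0^n1x&\text{if $n$ is least with }x{\restriction}n\notin T,\\ \bar0&\text{if $x$ is a path through }T.\end{cases}$$
The value $g(x)(j)$ is primitive recursive in $T$ and $x{\restriction}j$. So $g$ is available in the base theory and is 1-Lipschitz. It is injective, and (1) gives $h(\bar0)=p$. This proves $(\mathsf{UP})$.

**Obtaining $(\exists^2)$ on $\mathcal C$.** As in [HM], use the padding map $g(x)=x\oplus\bar0$. By (1), $h(\bar1\oplus\bar0)=\bar1$. If $\varphi\ne\bar0$, then $\bar1\oplus\varphi$ is outside the range of $g$, so $h(\bar1\oplus\varphi)$ begins with $0$. Thus each remaining statement implies $(\exists^2)$.

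**Baire class 1 maps on $\mathcal C$.** Let $T$ have exactly one path. Code a sequence $(a_0,\dots,a_{k-1})$ by the binary word $10^{a_0}1\cdots0^{a_{k-1}}1$, and code infinite sequences similarly.

Let $\ell_m(x)$ be the greatest length of a node of $T$ whose code is an initial segment of $x{\restriction}m$, or $0$ if there is none. The sequence $(\ell_m(x))_m$ is nondecreasing. It is unbounded exactly when $x$ is the code $p$ of the path.

The continuous maps $g_m(x)=0^{\ell_m(x)}1x$ therefore converge pointwise to an injection $g$ with $g(p)=\bar0$. By (1), $h(\bar0)=p$. This proves $(\mathsf{UP})$.

**Arbitrary maps on $\mathcal C$.** Let $R$ be as in $\mathsf{UC}$. Coding reals by their graphs, we may assume $R\subseteq\mathcal C^2$. Put
$$g(w)=\begin{cases}0x&\text{if }w=1(x\oplus y)\text{ and }R(x,y),\\1w&\text{otherwise.}\end{cases}$$
This is injective because each $x$ has at most one such $y$. By (1), $R(x,y)$ implies $h(0x)=1(x\oplus y)$. This proves $\mathsf{UC}$.

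The construction is uniform in $R$. Taking $R(x,y)$ to be $y\in A$, the uniform theorem gives $(\iota)$. Theorem A is proved. ∎

## 3. Building models

We need a variant of Hunter's term-model construction [Hu]. Let $M\models\mathsf{ACA}_0$ have number part $M_0$ and reals $M_1$. For $\Phi\colon M_1\to M_1$, define its *parallelization* by $(\Phi^*(x))_n=\Phi((x)_n)$.

Call a class $\mathcal G$ of maps $M_1\to M_1$ *closed* if it contains all maps arithmetically definable with parameters, and is closed under composition, pointwise join and parallelization. In particular, $\Phi^*(x)$ must belong to $M_1$.

**Lemma 2.** *If $\mathcal G$ is closed, there is a model of $\mathsf{RCA}_0^\omega+(\exists^2)$ with second-order part $M$ whose objects of type $1\to1$ are exactly the members of $\mathcal G$.*

*Suppose also that $J\colon\mathcal G\to M_1$, and that for each $\Phi\in\mathcal G$ the map $x\mapsto J(\lambda y.\Phi(x\oplus y))$ is in $\mathcal G$. Then the model can be chosen to contain $J$.*

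*Proof.* Work in the full set-theoretic type hierarchy over $M_0$. Take constants for the elements of $M_0$ and $M_1$, the pairing function, the members of $\mathcal G$, and $J$ if present. Extend members of $\mathcal G$ by the value $\bar0$ outside $M_1$. Interpret $J(F)$ as $J(F{\restriction}M_1)$ if this restriction is in $\mathcal G$, and as $\bar0$ otherwise. Let $D_\sigma$ be the set of values of closed simply typed λ-terms of type $\sigma$ in these constants.

We claim the following. If $t$ has type $0$ and its free variables have types $0$ and $1$, then there is $\Phi\in\mathcal G$ such that $t$ has value $\Phi(z)(0)$ whenever $z$ codes an assignment from $M$.

Use induction on the η-long β-normal form of $t$. Its head is a constant or a variable of type $0$ or $1$. Each argument has the form $s$, $\lambda n.s$ or $\lambda y.\lambda n.s$, where $s$ is a shorter term of type $0$ to which the induction hypothesis applies. Parallelization shows that $\lambda n.s$, as a function of its free variables, is given by a member of $\mathcal G$. The third form occurs only under $J$, where we use the hypothesis on $J$. Composition, join and arithmetical evaluation complete the induction.

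It follows that $D_1=M_1$, and that the restrictions to $M_1$ of the members of $D_{1\to1}$ are exactly $\mathcal G$.

Define $\approx$ on $D$ to be equality at type $0$. At higher types put $F\approx G$ if $Fx\approx Gy$ whenever $x\approx y$. This relation is symmetric and transitive. At type $1$ it is equality, and at type $1\to1$ it is agreement on $M_1$. So every constant is related to itself. By induction on terms, every element of $D$ is related to itself.

The quotient $D/{\approx}$ is thus an extensional type structure closed under λ-abstraction. The type-zero recursor and $\mu$ are λ-definable from arithmetical maps. A quantifier-free formula in one number variable, with any parameters, has its characteristic function in $M_1$. This gives quantifier-free induction. Finally, $\mu$ gives $\mathsf{QF\text{-}AC}^{1,0}$. ∎

## 4. Conservation over $\mathsf{ATR}_0$

By [S, Theorem V.5.2], $\mathsf{ATR}_0$ is equivalent to the following statement: for every sequence of trees with at most one path each, the set of indices of the trees having a path exists. Both $(\mathsf{UP})$ and $\mathsf{UC}$ imply this, since they produce candidate paths which $\mu$ can test.

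To prove Theorem B, it remains to expand an arbitrary countable $M\models\mathsf{ATR}_0$ to a model of each theory. We use three facts provable in $\mathsf{ATR}_0$:

- $\Sigma^1_1$ choice [S, V.8.3].
- A real that is $\Delta^1_1$ in $x$ is hyperarithmetical in $x$ [S, §VIII.3].
- $\Sigma^1_1$ formulas are closed under the quantifier “for all $y$ hyperarithmetical in $x$” [S, §VIII.3].

Suppose that $R(x,y)$ and its negation are both $\Sigma^1_1$ over $M$ in a parameter $p$. Then
$$N_R(x):\quad\text{no $y$ hyperarithmetical in $x\oplus p$ satisfies }R(x,y)$$
is $\Sigma^1_1$. It holds if $R(x,\cdot)$ has no solution. It fails if there is exactly one solution, because that solution is $\Delta^1_1$ in $x\oplus p$. This observation underlies the effective proof of the Lusin–Souslin theorem.

**A model of $\mathsf B$.** Let $\mathcal G_1$ consist of the total maps whose graphs are $\Sigma^1_1$ over $M$, with parameters. This class is closed, using $\Sigma^1_1$ choice for parallelization. Apply Lemma 2.

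Every set in the resulting model is $\Delta^1_1$ over $M$. Hence $\Sigma^1_1$ choice gives $\mathsf{QF\text{-}AC}^{0,1}$. For $R$ as in $\mathsf{UC}$, the formula
$$R(x,y)\ \lor\ \bigl(N_R(x)\land y=\bar0\bigr)$$
is $\Sigma^1_1$ and defines a total map. So $\mathsf{UC}$ holds, and hence so does $\mathsf B$.

**A model of $(\mathsf{UP})$.** Let $R(T,y)$ say that $T$ is a tree and $y$ is a path through it. Enumerate $M_1$ externally as $x^0,x^1,\dots$. By $\Sigma^1_1$ choice, for each $k$ there is $y^k\in M_1$ such that
$$M\models\forall n\,\bigl[R((x^k)_n,(y^k)_n)\lor N_R((x^k)_n)\bigr].$$

For $a\in M_1$, let $k$ be least such that $a$ is a column of $x^k$. Let $n\in M_0$ be least with $a=(x^k)_n$, and put $U(a)=(y^k)_n$. Then $U$ returns the path of every tree with exactly one path in $M$. Moreover, $U^*(x^k)$ is arithmetical in the finitely many reals $x^0,\dots,x^k,y^0,\dots,y^k$. So $U^*$ maps $M_1$ into $M_1$.

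Let $\mathcal G$ be generated from $U^*$ and the arithmetical maps by composition and join. It contains $U$. Parallelization preserves arithmetical maps and commutes with composition. Up to arithmetical rearrangement of columns, it commutes with join and sends $U^*$ to itself. Thus $\mathcal G$ is closed, and Lemma 2 completes the proof of Theorem B. ∎

**Proof that $\mathsf B$ does not imply $(\mathsf{UP})$.** The first construction did not use countability, so apply it to the standard model with all reals. Suppose that $U\in\mathcal G_1$ witnesses $(\mathsf{UP})$ and is $\Delta^1_1$ in $p$.

Let $(T_e)$ effectively list the trees primitive recursive in $p$, and let $z$ have columns $U(T_e)$. Then $z$ is hyperarithmetical in $p$ and computes every $\Pi^0_1(p)$ singleton in $\mathcal N$. Every real hyperarithmetical in $p$ is computable from such a singleton [Sac, II.4]. So $z$ computes its own Turing jump, a contradiction. ∎

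## 5. Reaching second-order arithmetic

In this section we work in $\mathsf{RCA}_0^\omega+(S^2)+\mathsf{UC}$, which includes $\Pi^1_1\text{-}\mathsf{CA}_0$. The use of uniformization and of the constructible well-order follows ideas in [NS1]. We must also show that the sets obtained are themselves constructible.

**Lemma 3.** *For every functional $\Gamma$ of type $1\to1$ and every real $c$, there is a sequence with $c_0=c$ and $c_{n+1}=\Gamma(c_n)$.*

*Proof.* Being the code of such a tuple $(c_0,\dots,c_n)$ is decidable, and for each $n$ there is at most one such code. Let $K(n)$ be given by $\mathsf{UC}$. The assertion that $K(n)$ is a correct code is decidable. It holds at $0$ and passes from $n$ to $n+1$, so it always holds. By uniqueness the tuples cohere. ∎

**Lemma 4.** *Every $\Sigma^1_2$ predicate is decidable. For every $\Sigma^1_2$ formula $\sigma(x,y)$, there is a functional $\Phi$ such that $\exists y\,\sigma(x,y)$ implies $\sigma(x,\Phi(x))$.*

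*Proof.* Merging existential quantifiers, it suffices to treat $\exists w\,\pi(x,w)$ with $\pi$ a $\Pi^1_1$ formula. Kondô's theorem, provable in $\Pi^1_1\text{-}\mathsf{CA}_0$ [S, §VI.2], gives a $\Pi^1_1$ formula $\hat\pi$ uniformizing $\pi$. By $(S^2)$ it is decidable. Now $\mathsf{UC}$ selects its solution when there is one, and testing the selected value decides whether there is one. ∎

Fix a real $a$. A *code* $c$ consists of a countable well-order $\alpha>\omega$, the construction of $L_\alpha[a]$ along it, and an enumeration of the reals of $L_\alpha[a]$ with their canonical well-order $<_a$. Call this collection of reals $\operatorname{Lev}(c)$. Let $L_a$ be the union of all these levels.

We use the following standard facts, provable in $\Pi^1_1\text{-}\mathsf{CA}_0$ [S, §§VII.3–VII.4].

1. Being a code is $\Sigma^1_2$ in $a$. Of any two levels, one is a $<_a$-initial segment of the other.
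2. For every sequence of codes, there is a code whose level is the union of their levels.
3. We have $a\in L_a$. Every set of numbers definable over a level, with parameters from that level, belongs to $L_a$.
4. (Shoenfield) $\Sigma^1_2$ formulas with parameters in $L_a$ are absolute to $L_a$.

**Proposition 5.** *Each axiom of $\mathsf Z_2$ holds in $L_a$.*

*Proof.* By Lemma 4, membership in $L_a$ is decidable. There is also a functional $E$ such that, for each $y\in L_a$, $E(y)$ is a code with $y\in\operatorname{Lev}(E(y))$.

Write second-order formulas without universal real quantifiers. We show by external induction that every relativized formula $\theta^{L_a}$ is decidable, and that its existential real quantifiers have Skolem functionals. Only the real quantifier step needs proof.

Suppose $\theta^{L_a}(x,y)$ is decidable, where $x$ codes the other variables. Let $R(x,y)$ be
$$y\in L_a\ \land\ \theta^{L_a}(x,y)\ \land\ \forall z\in\operatorname{Lev}(E(y))\,\bigl(z<_ay\to\neg\theta^{L_a}(x,z)\bigr).$$
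The last quantifier ranges over an enumerated collection, so $R$ is decidable. By fact 1, each $x$ has at most one solution $y$.

If some $y_0\in L_a$ satisfies $\theta^{L_a}(x,y_0)$, then the indices of the witnesses in $\operatorname{Lev}(E(y_0))$ form a nonempty set. The $<_a$-least of these witnesses satisfies $R$. Thus $\mathsf{UC}$ gives $\Phi$ with
$$\exists y\in L_a\,\theta^{L_a}(x,y)\iff R(x,\Phi(x)).$$
Redefine $\Phi(x)$ to be $a$ when there is no witness. This completes the induction.

Now fix a formula $\theta(n,b)$ with $b\in L_a$. Let $\Phi_1,\dots,\Phi_r$ be the Skolem functionals for its existential subformulas.

Given a code $c$, form the sequence consisting of $c$ and all the codes $E(\Phi_j(x))$, where $x$ ranges over tuples from $\mathbb N\cup\operatorname{Lev}(c)$. Fact 2 and Lemma 4 give, uniformly in $c$, a code $\Gamma(c)$ for the union of their levels.

By Lemma 3, iterate $\Gamma$ starting from $E(b)$. Being a code is decidable, so by induction all the iterates are codes. By fact 2 the union of their levels is a level $H$. It contains $b$ and is closed under every $\Phi_j$. The Tarski–Vaught argument gives
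$$\theta^{L_a}(n,b)\iff H\models\theta(n,b)$$
for all $n$. By fact 3, the set defined by this formula belongs to $L_a$. So $L_a$ satisfies comprehension. It inherits the basic axioms and the induction axiom for sets. ∎

Suppose $\mathsf Z_2$ proves $\forall a\,\exists b\,\pi(a,b)$, where $\pi$ is $\Pi^1_2$. Given $a$, Proposition 5 yields $b\in L_a$ with $\pi^{L_a}(a,b)$. Fact 4 gives $\pi(a,b)$. Hence both theories in Theorem C prove all $\Pi^1_4$ theorems of $\mathsf Z_2$.

Conversely, both theories are contained in $\mathsf{RCA}_0^\omega+(\exists^3)$, which is conservative over $\mathsf Z_2$ [Hu]. This proves the first assertion of Theorem C.

## 6. The remaining separations

We construct one second-order model and expand it in two ways. It is a variant of the Feferman–Levy collapse, taken over an ill-founded ground model. For the set theory used here, see [J].

### The second-order model

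Let $\mathsf T$ be a finite fragment of $\mathsf{ZFC}+V=L$, large enough that the finitely many set-theoretic theorems used below hold in its models and their forcing extensions. By reflection, $\mathsf T$ has countable ω-models.

Some countable ω-model $W$ of $\mathsf T$ regards an ill-founded recursive linear order $\prec$ as a well-order. Otherwise the set of indices of recursive well-orders would have the $\Sigma^1_1$ definition “some countable ω-model of $\mathsf T$ regards this as a well-order”, contradicting its $\Pi^1_1$-completeness.

Let $I$ be the well-founded initial part of $\prec$. It is nonempty and has no greatest element. Its complement in the field of $\prec$ is nonempty and has no least element. Choose $i_0\prec i_1\prec\cdots$ cofinal in $I$.

In $W$, put $\kappa_i=\aleph_{|i|}$, where $|i|$ is the rank of $i$ in $\prec$. Let $G$ be generic over $W$ for the finite-support product of the collapses $\operatorname{Col}(\omega,\kappa_i)$, over all $i$ in the field of $\prec$. Let $W_n\subseteq W[G]$ be the extension generated by the coordinates $i\preceq i_n$. Let $N_n$ be the set of reals of $W_n$, and put
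$$M=\bigcup_nN_n.$$
This is an ω-model of $\mathsf{ACA}_0$ with the following properties.

**(i)** *A real definable in $W_{n+1}$ from parameters in $W_n$ belongs to $N_n$.* This holds because the forcing from $W_n$ to $W_{n+1}$ is weakly homogeneous.

**(ii)** *$N_n$, $M$ and $W[G]$ agree on $\Sigma^1_2$ statements with parameters in $N_n$.* Shoenfield's theorem inside $W[G]$ gives agreement between every $N_n$ and $W[G]$. Since $M$ is the union of the $N_n$, agreement with $M$ follows, first for $\Sigma^1_1$ and then for $\Sigma^1_2$ statements.

**(iii)** *$N_n$ is countable in $W_{n+1}$, and the order types of the well-orders in $M$ are exactly the $W$-ordinals below some $\kappa_i$ with $i\in I$.* The forcing producing $W_n$ has size $\kappa_{i_n}$ and makes that cardinal countable. By GCH in $W$, both $\omega_1$ and the continuum of $W_n$ equal $(\kappa_{i_n}^+)^W$, which is at most $\kappa_{i_{n+1}}$.

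**(iv)** *$M$ does not satisfy $\Pi^1_3\text{-}\mathsf{CA}_0$.* Consider the following statement about $i$:

> There are a well-order $y$ and an order-preserving map from $\{j:j\preceq i\}$ into $y$, each of whose values has as its rank an infinite cardinal of $L$.

For a countable ordinal, being a cardinal of $L$ is $\Pi^1_2$ in a code: no countable level of $L$ contains a bijection between it and a smaller ordinal. So the displayed statement is $\Sigma^1_3$.

By (ii), it holds in $M$ exactly when $\kappa_i$ is below the order type of a well-order in $M$. By (iii), this means $i\in I$. But $I\notin W[G]$, since $W[G]$ regards $\prec$ as a well-order and the complement of $I$ has no least element. Thus $\Sigma^1_3$-comprehension, equivalently $\Pi^1_3$-comprehension, fails in $M$.

### An expansion satisfying $(S^2)+(\iota)$

Let $\mathfrak N_n$ be the second-order structure with reals $N_n$ and extra predicates for $N_0,\dots,N_{n-1}$. It belongs to $W_n$ and contains all reals of $W_n$, so it satisfies full comprehension in this language. By (i), a real definable in $\mathfrak N_{n+1}$ from parameters in $N_n$ belongs to $N_n$.

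Call $\Phi\colon M\to M$ *$m$-local* if, for every $n\ge m$, it maps $N_n$ into $N_n$ and $\Phi{\restriction}N_n$ is definable in $\mathfrak N_n$ with parameters from $N_m$. The defining formula may depend on $n$.

Let $\mathcal G$ consist of the maps that are $m$-local for some $m$. This class is closed, using comprehension in $\mathfrak N_n$ for parallelization. By (ii) it contains the Suslin functional of $M$.

For $\Phi\in\mathcal G$ with $A=\{y:\Phi(y)=\bar0\}$, define
$$J(\Phi)=\begin{cases}y&\text{if }A\cap N_k=\{y\}\text{ for some }k,\\ \bar0&\text{if no }A\cap N_k\text{ is a singleton.}\end{cases}$$
This is well defined because the sets $A\cap N_k$ increase. If $A=\{y\}$, then $J(\Phi)=y$.

We check the hypothesis of Lemma 2. Let $\Phi$ be $m$-local, let $n\ge m$, and let $x\in N_n$. Put $A_x=\{y:\Phi(x\oplus y)=\bar0\}$.

Suppose $A_x\cap N_k=\{y\}$ with $k>n$. Then $y$ is definable in $\mathfrak N_k$ from parameters in $N_{k-1}$. Hence $y\in N_{k-1}$, and $A_x\cap N_{k-1}=\{y\}$. Repeating this argument gives $A_x\cap N_n=\{y\}$.

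So only the finitely many indices $k\le n$ matter in computing $J(\lambda y.\Phi(x\oplus y))$. This value lies in $N_n$. As a function of $x\in N_n$, it is definable in $\mathfrak N_n$ with parameters from $N_m$. The resulting map is therefore $m$-local.

Lemma 2 now gives a model of $\mathsf{RCA}_0^\omega+(S^2)+(\iota)$ with second-order part $M$. With (iv), this completes the proof of Theorem C. ∎

### An expansion satisfying $(S^2)+\mathsf{SB}+\neg\mathsf B$

Let $\mathcal G_2$ consist of the total maps $M\to M$ whose graphs are $\Sigma^1_2$ over $M$, with parameters. If the parameter of $\Phi$ lies in $N_n$, then by (ii) the same formula defines in $W_n$ the total map $\Phi{\restriction}N_n$. Thus $\Phi^*$ maps $M$ into $M$. Countable choice in each $W_n$, together with (ii), shows that its graph is $\Sigma^1_2$.

The other closure conditions are immediate, and $\mathcal G_2$ contains the Suslin functional. Apply Lemma 2.

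Every set in the resulting model is $\Delta^1_2$ over $M$. If $\mathsf B$ held, Theorem A and Lemma 4 would make every $\Sigma^1_2$ predicate $\Delta^1_2$ with parameters. Diagonalizing against a universal $\Sigma^1_2$ predicate shows that this is impossible. So $\mathsf B$ fails.

To verify $\mathsf{SB}$, take an instance $(X,Y,f,g)$ in the model. Choose $m$ and $p\in N_m$ coding all its defining parameters.

Suppose first that $X\subseteq N_m$. Each $y\in Y$ is the unique solution of “$y\in Y$ and $g(y)=x$” for some $x\in N_m$. This condition is $\Sigma^1_2$ in $x$ and $p$, so (ii) gives $Y\subseteq N_m$. Symmetrically, $Y\subseteq N_m$ implies $X\subseteq N_m$. In this case all chains lie in $N_m$. By (iii) we can find them by searching an enumeration of $N_m$, and Lemma 1 gives a bijection.

Otherwise, neither $X$ nor $Y$ is contained in $N_m$. Then, in some $W_n$ with $n>m$, the $\Sigma^1_2(p)$ set $X$ has an element outside $L[p]$. The Mansfield–Solovay theorem says that any such set contains a perfect set. So $W_n$ has a perfect tree $P$ with $[P]\subseteq X$. Since $X$ is also $\Pi^1_2(p)$, this inclusion is $\Pi^1_2$ and holds in $M$.

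Embedding $\mathcal N$ into $\mathcal C$ and then into $[P]$ gives an arithmetical injection $e\colon\mathcal N\to X$ with an arithmetical left inverse. Chains for $e$ and the inclusion $X\subseteq\mathcal N$ are found by iterating that left inverse. The map sending $(x,k)$ to the first $k$ iterates of $x$ is total on the ω-model $M$ and has arithmetical graph, so it is in $\mathcal G_2$.

Lemma 1 gives mutually inverse bijections between $\mathcal N$ and $X$. The same argument applies to $Y$, and composing gives a bijection $X\to Y$. Thus $\mathsf{SB}$ holds, and Theorem D is proved. ∎
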